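\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Bicanonical embeddings of fake projective planes]
{Bicanonical embeddings of fake projective planes with an automorphism of order three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Catanese and Keum that the bicanonical map embeds seven pairs of fake projective planes. A single argument treats all seven pairs, and it applies to further ones.
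\end{abstract}

\maketitle

\section{Introduction}

A fake projective plane is a compact complex surface $X$, other than $\bbP^2$, whose Betti numbers are $1,0,1,0,1$. It has $p_g=q=0$, its canonical class $K$ is ample with $K^2=9$, and it is a quotient of the complex $2$-ball \cite{Yau}. By the work of Prasad and Yeung \cite{PY} and of Cartwright and Steger \cite{CS}, these surfaces form $50$ complex conjugate pairs, and the groups $\Aut(X)$ and $H_1(X,\ZZ)$ are known for each pair. We write $C_n$ for the cyclic group of order $n$.

Reider's theorem \cite{Reider} leaves just one possible obstruction to the very ampleness of $2K$, namely a curve $D$ with $D^2=1$. Such curves do not exist when $|\Aut(X)|=21$ (\cite{K17}, \cite{GKMS}), so these planes are bicanonically embedded \cite{DD}. Catanese and Keum settled seven more pairs.

\begin{theorem}[{\cite[Theorem 1.1]{CK}}]\label{Main}
If $X$ belongs to one of the seven pairs in Table \ref{seven}, then $|2K|$ embeds $X$ in $\bbP^9$.
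\end{theorem}

\begin{table}[ht]
\renewcommand\arraystretch{1.3}
\caption{The pairs of Catanese and Keum}\label{seven}
$\begin{array}{|c|c|c|}
\hline
X&\Aut(X)&H_1(X,\ZZ)\\
\hline\hline
(a=15,p=2,\{3,5\},D_3)&C_3&C_3\times C_7\\ \hline
(a=15,p=2,\{3,5\},3_3)&C_3&C_2^2\times C_3\\ \hline
(a=15,p=2,\{3,5\},(D3)_3)&C_3&C_3\\ \hline
(\mathcal C2,p=2,\{3\},d_3D_3)&C_3^2&C_7\\ \hline
(\mathcal C10,p=2,\{17-\},D_3)&C_3&C_7\\ \hline
(\mathcal C18,p=3,\emptyset,d_3D_3)&C_3^2&C_2^2\times C_{13}\\ \hline
(\mathcal C2,p=2,\emptyset,d_3D_3)&C_3^2&C_2\times C_7\\ \hline
\end{array}$
\end{table}

We deduce this from the following criterion, whose proof does not use the classification. Let $T\cong H_1(X,\ZZ)$ be the torsion subgroup of $\Pic(X)$, and let $T^\sigma$ be the subgroup fixed by an automorphism $\sigma$.

\begin{theorem}\label{criterion}
Let $X$ be a fake projective plane with an automorphism $\sigma$ of order $3$. If $[T:T^\sigma]\le 9$, then $2K$ is very ample.
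\end{theorem}

The proof has two steps. The Lefschetz formula shows that a $\sigma$-invariant curve with $D^2=1$ is never an obstruction. A curve that is not invariant has three translates, and the ten cubic monomials in their equations do not fit into nine divisor classes.

The proof in \cite{CK} treats the first six pairs and the last one by different methods. For the six it studies the homology of quotient spaces, and it needs the computed groups $\pi_1(X/C_3)$ and a cube root of $K$. For the last it also needs the vanishing theorem of \cite{K17}, the bound on the torsion of numerical Godeaux surfaces, and the smoothness of $D$, which is derived from the arithmetic fact that $X$ has no totally geodesic curves. We use none of these. The only data we take from the classification are those in Table \ref{seven}.

Several of our ingredients are known, and we include their short proofs. The reduction to $D$ in Lemma \ref{reduction} follows \cite[\S2]{CK}. The idea of locating the unseparated points among the fixed points is taken from \cite[\S\S4--5]{CK}. Lemma \ref{rigid} is due to Galkin, Karzhemanov and Shinder \cite{GKS}. They also count cubic monomials, to bound the number of curves with $D^2=1$ in terms of $|T|$, and they show that a cube root of $K$ has distinct weights at the three fixed points. Their applications, which include a remark on the bicanonical map, concern planes with at least nine automorphisms. What we add is Proposition \ref{invariant}, which disposes of invariant curves using a single automorphism, and the observation that the count can be made in one coset of $(\sigma^*-1)T$.

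In Section \ref{planes} we apply the criterion to seven further pairs. They include the three with $H_1(X,\ZZ)=C_6$, for which \cite[\S5]{CK} gives an embedding only away from three points. A much more general statement is claimed in \cite{Yeung}, but its proof is contested in \cite[\S6]{CK}, and we do not use it.

\section{Preliminaries}

Throughout, $X$ is a fake projective plane, $\sim$ is linear equivalence, and $\zeta=e^{2\pi i/3}$. Since $p_g=q=0$, we have $\Pic(X)=H^2(X,\ZZ)$. Hence $T\cong H_1(X,\ZZ)$, and Poincar\'e duality gives an isomorphism $\deg:\Pic(X)/T\to\ZZ$ such that
$$M\cdot M'=\deg M\,\deg M',\qquad \deg K=3,\qquad \chi(M)=\tfrac12(\deg M-1)(\deg M-2).$$
Classes of positive degree are ample, and nonzero effective divisors have positive degree. In particular an effective divisor of degree $1$ is reduced and irreducible. We call it a \emph{curve of degree $1$}, and we do not assume that it is smooth.

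We use Reider's theorem in the following form.

\begin{theorem}[{\cite{Reider}, \cite[IV, Theorem 11.4]{BHPV}}]\label{reider}
Let $M$ be a nef divisor with $M^2\ge9$ on a smooth projective surface $S$, and let $Z$ be a subscheme of length $2$ that does not impose independent conditions on $|K_S+M|$. Then either $S$ has a nonzero effective divisor of self-intersection $\le0$, or $Z$ is contained in an effective divisor $D$ such that $M$ is numerically equivalent to $3D$.
\end{theorem}

\begin{lemma}\label{reduction}
If $2K$ is not very ample, then there is a curve $D$ of degree $1$ with $H^0(\calO_D(K-D))\ne0$.
\end{lemma}

\begin{proof}
Some $Z$ of length $2$ does not impose independent conditions on $|2K|$. By Theorem \ref{reider} it lies on a curve $D$ of degree $1$. Let $\sI\subset\calO_D$ be its ideal. By Kodaira vanishing $H^1(X,2K-D)=0$, so every section of $\calO_D(2K)$ extends to $X$. Thus $H^0(\calO_D(2K))\to H^0(\calO_Z(2K))$ is not onto, and $H^1(\sI(2K))\neq0$.

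As $\omega_D=\calO_D(K+D)$, duality gives a nonzero map $\sI\to\calO_D(D-K)$. It is injective because $D$ is integral. It is then bijective, because both sheaves have Euler characteristic $\chi(\calO_D)-2$. The inclusion $\calO_D(D-K)\cong\sI\subset\calO_D$ is the required section.
\end{proof}

\begin{lemma}[\cite{GKS}]\label{rigid}
If $\deg M=3$, then $h^0(X,M)\le1$.
\end{lemma}

\begin{proof}
Put $t=K-M\in T$. Since $\chi(M)=1$ and $h^1(X,M)=h^1(X,t)$, it suffices to prove that $H^1(X,t)=0$. Otherwise the cyclic \'etale cover defined by $t$ is irregular, so it carries a holomorphic $1$-form $\alpha\ne0$ that is an eigenvector of the deck group. The form $i\alpha\wedge\bar\alpha$ is invariant, and descends to a closed real form $\eta$ on $X$. We have $\eta\wedge\eta=0$, while $\int_X\eta\wedge\kappa>0$ for a K\"ahler form $\kappa$. But $H^2(X,\RR)=\RR K$ contains no nonzero class of square zero.
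\end{proof}

\begin{lemma}[{\cite[Proposition 3.1]{K08}}]\label{fixed}
An automorphism $\sigma$ of order $3$ has exactly three fixed points $x_1,x_2,x_3$. At each of them $d\sigma$ has eigenvalues $\zeta,\zeta^2$.
\end{lemma}

\begin{proof}
Along a pointwise fixed curve $C$, the eigenspaces of $d\sigma$ would make the normal bundle a subbundle of $T_X|_C$. The ball has negative bisectional curvature, so this would give $C^2<0$. Hence the fixed points are isolated, and the topological Lefschetz formula shows that there are three. The holomorphic Lefschetz formula for $\calO_X$ reads $\sum_i\det(1-d\sigma_{x_i})^{-1}=1$. Each term has modulus $1/3$, so each equals $1/3$. This excludes a repeated eigenvalue.
\end{proof}

If $M$ is a line bundle linearized for $\langle\sigma\rangle$, then $\sigma$ acts on its fibre at $x_i$ by a cube root of unity $w_i(M)$, the \emph{weight} at $x_i$. An invariant section vanishes at $x_i$ whenever $w_i(M)\ne1$. By Lemma \ref{fixed}, the natural linearization of $K$ has all weights equal to $1$, and the holomorphic Lefschetz formula \cite{AB} takes the form
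\begin{equation}\label{lef}
\sum_j(-1)^j\Tr\bigl(\sigma\,|\,H^j(X,M)\bigr)=\frac{w_1(M)+w_2(M)+w_3(M)}{3}.
\end{equation}

\section{Proof of Theorem \ref{criterion}}

Fix an automorphism $\sigma$ of order $3$. The first step needs no hypothesis on $T$.

\begin{proposition}\label{invariant}
If $D$ is a $\sigma$-invariant curve of degree $1$, then
$$H^0(\calO_D(K-D))=0.$$
\end{proposition}

\begin{proof}
Linearize $\calO_X(kD)$ by the action of $\sigma$ on rational functions, and put $w_i=w_i(\calO_X(D))$. Let $k=1$ or $2$. By Lemma \ref{rigid}, applied to $3D$, the space $H^0(X,kD)$ is spanned by the invariant section $1$. Also $h^2(X,kD)=h^0(X,K-kD)\le p_g=0$ and $\chi(kD)=0$. So $H^1(X,kD)$ has dimension one, and $\sigma$ acts on it by a cube root of unity $\lambda_k$. Formula \eqref{lef} gives
$$1-\lambda_k=\frac{w_1^k+w_2^k+w_3^k}{3}.$$
The right side has modulus at most $1$, whereas $|1-\zeta|=|1-\zeta^2|=\sqrt3$. Hence $\lambda_1=\lambda_2=1$ and $w_1+w_2+w_3=0$. We may number the points so that $w_1=\zeta$ and $w_2=\zeta^2$. The invariant section of $\calO_X(D)$ then vanishes at $x_1$ and $x_2$, so these points lie on $D$.

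Restriction of $\calO_X(2D)$ to $D$ yields the equivariant exact sequence
$$0\to H^0(\calO_D(2D))\to H^1(X,D)\to H^1(X,2D)\to H^1(\calO_D(2D))\to0.$$
The two middle terms are one-dimensional with trivial action. So the two outer terms have equal dimension, and $\sigma$ acts trivially on them too. The last term is dual to $H^0(\calO_D(K-D))$. This duality is equivariant, since the adjunction isomorphism $\omega_D=\calO_D(K+D)$ is canonical.

Suppose that $H^0(\calO_D(K-D))\ne0$. Then each of $\calO_D(K-D)$ and $\calO_D(2D)$ has a nonzero invariant section. The weights of these bundles at $x_i$ are $w_i^{-1}$ and $w_i^2$, so both sections vanish at $x_1$ and $x_2$. Both bundles have degree $2$ on the integral curve $D$, so both zero schemes have length $2$, and they must equal the reduced scheme $\{x_1,x_2\}$. Therefore
$$\calO_D(K-D)\cong\calO_D(2D),\qquad\text{that is,}\qquad \calO_D(K-3D)\cong\calO_D.$$
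Since $K-4D$ has negative degree, $H^1(X,K-4D)=0$ by Kodaira vanishing. A nonzero section of $\calO_D(K-3D)$ therefore extends to $X$. This contradicts $h^0(X,K-3D)\le p_g=0$.
\end{proof}

For the second step we need an invariant class of degree $1$ (compare \cite[\S2.2]{LY}).

\begin{lemma}\label{class}
There is a $\sigma$-invariant divisor $L$ of degree $1$, not necessarily effective.
\end{lemma}

\begin{proof}
Let $\pi:X\to Y$ be the quotient by $\sigma$ and $\rho:S\to Y$ the minimal resolution. By Lemma \ref{fixed}, the singularities of $Y$ are of type $A_2$, and we have $K=\pi^*K_Y$ and $K_S=\rho^*K_Y$. Thus $K_S^2=3$ and $p_g(S)=0$. As $3$ is squarefree, $K_S$ is primitive in the unimodular lattice $H^2(S,\ZZ)/\mathrm{torsion}$, so $K_S\cdot B=1$ for some integral class $B$. Since $p_g(S)=0$, we can represent $B$ by a divisor. Then $L=\pi^*\rho_*B$ is invariant, and $K\cdot L=3K_S\cdot B=3$.
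\end{proof}

\begin{proposition}\label{count}
If $[T:T^\sigma]\le9$, then every curve $D$ of degree $1$ is $\sigma$-invariant.
\end{proposition}

\begin{proof}
The group $A=(\sigma^*-1)T\cong T/T^\sigma$ has at most nine elements. By Lemma \ref{class} we can write $D\sim L+t$ with $L$ invariant and $t\in T$. Hence the classes of $D_j=(\sigma^*)^jD$, for $j=0,1,2$, lie in the coset $D+A$. If $D$ is not invariant, these three curves are distinct. Then
$$aD_0+bD_1+cD_2\qquad(a,b,c\ge0,\ a+b+c=3)$$
are ten distinct effective divisors of degree $3$ with classes in $3D+A$. Two of them are linearly equivalent, contrary to Lemma \ref{rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
By Propositions \ref{count} and \ref{invariant}, every curve $D$ of degree $1$ has $H^0(\calO_D(K-D))=0$. So $2K$ is very ample by Lemma \ref{reduction}.
\end{proof}

\section{Fake projective planes with small $H_1(X,\ZZ)$}\label{planes}

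\begin{proof}[Proof of Theorem \ref{Main}]
An automorphism $\sigma$ of order $3$ preserves each Sylow subgroup of $T$, and acts trivially on those of order $2$ or $3$. This gives $[T:T^\sigma]\le7$ in every row of Table \ref{seven} except the sixth. In the sixth row, the group $C_3^2$ does not inject into the cyclic group $\Aut(C_{13})$. So some $\sigma$ of order $3$ acts trivially on $C_{13}$, and for it $[T:T^\sigma]\le4$. Thus Theorem \ref{criterion} applies to all seven pairs. Finally $h^0(X,2K)=\chi(2K)=10$ by Kodaira vanishing.
\end{proof}

The same observation on Sylow subgroups gives $[T:T^\sigma]\le9$ for the pairs in Table \ref{more}. All of them have $\Aut(X)=C_3$. The data are those of Cartwright and Steger, as reproduced in \cite[Table 2]{CK} and \cite[Table 1]{LY}, and the list is not meant to be exhaustive.

\begin{table}[ht]
\renewcommand\arraystretch{1.3}
\caption{Seven further pairs}\label{more}
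$\begin{array}{|c|c|}
\hline
X&H_1(X,\ZZ)\\
\hline\hline
(a=15,p=2,\{3\},D_3)&C_2\times C_3\times C_7\\ \hline
(a=15,p=2,\{3\},3_3)&C_2^3\times C_3\\ \hline
(a=15,p=2,\{3\},(D3)_3)&C_6\\ \hline
(\mathcal C18,p=3,\{2\},(dD)_3)&C_6\\ \hline
(\mathcal C18,p=3,\{2\},(d^2D)_3)&C_6\\ \hline
(\mathcal C2,p=2,\emptyset,(dD)_3X_3)&C_2\times C_9\\ \hline
(\mathcal C2,p=2,\emptyset,(d^2D)_3X_3)&C_2\times C_9\\ \hline
\end{array}$
\end{table}

\begin{corollary}
The bicanonical map embeds each plane of Table \ref{more} in $\bbP^9$.
\end{corollary}

For the last four of these pairs, explicit equations have been found by computer in \cite{BM} and \cite{BF}.

\begin{remark}
Catanese and Keum handle their first six pairs by showing that there is no curve of degree $1$ at all when $H_1(Y,\ZZ)$ is $0$ or $C_3$, where $Y=X/\langle\sigma\rangle$. We did not need this, but their argument, which compares $K$ with $D_0+D_1+D_2$, can also be shortened.

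The product of the three translates of a local equation of $D$ is invariant, so $D_0+D_1+D_2$ is the pullback of a Cartier divisor on $Y$. Hence $\tau=K-D_0-D_1-D_2$ comes from the torsion of $\Pic(Y)=H^2(Y,\ZZ)$, and is killed by $|H_1(Y,\ZZ)|$. If $H_1(Y,\ZZ)=0$, then $\tau=0$. If $H_1(Y,\ZZ)=C_3$, we use, as they do, that the planes in question have $K\sim3L_0$ for some $L_0$ and $9\nmid|T|$. With $D\sim L+t$ as above,
$$\tau=3(L_0-L)-\bigl(1+\sigma^*+(\sigma^*)^2\bigr)t$$
has trivial $3$-primary part, so again $\tau=0$. In both cases $K$ would be effective, which is absurd.
\end{remark}

\end{document}
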